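# Optimal Bell inequalities for homodyne detection need not be discrete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homodyne detection has continuous outcomes, yet the optimal Bell inequalities found for it so far take only a few values. Lopetegui-González *et al.* conjectured that optimal inequalities are always finite-valued, and that two quadratures per mode always suffice. Here we disprove both conjectures. We construct a two-mode state of finite energy whose contextual fraction can be computed exactly, and whose optimal Bell inequalities all take a continuum of values. For every $K$, we construct non-local homodyne statistics that satisfy every $K$-valued Bell inequality, and we deduce that the first conjecture fails on a dense $G_\delta$ set of states. We then show that three settings can outperform every choice of two, and that no fixed number of settings suffices. Finally, we bound the error made by binning, and show that one photon subtraction is enough for a two-mode homodyne Bell violation.

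## I. Introduction

The argument of Einstein, Podolsky and Rosen [1] concerns position and momentum, whereas the standard tests of Bell's theorem [2,3] use binary outcomes. Most proposals for homodyne Bell tests therefore reduce each quadrature outcome to a bit [4–9]. Inequalities based on moments avoid this step [10,11], but their existence does not show that discretization loses anything.

Lopetegui-González *et al.* [12] made this question precise. Using the contextual fraction [13,14], they search for the optimal inequality for given data through a hierarchy of increasingly fine binnings. They found a two-mode example whose optimal inequality is the three-outcome inequality of Ref. [15] rather than the Clauser–Horne–Shimony–Holt (CHSH) inequality. All their optimal inequalities took two or three values, and extra settings never helped. This led them to two conjectures:

1. Homodyne statistics always have an optimal Bell inequality that takes finitely many values.
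2. Using more than two quadratures per mode never increases the contextual fraction.

Related results do not decide these questions. A gain from a third setting has been reported for multipartite states, but with a fixed binning and a different quantifier [8]. For finite-dimensional systems, there are non-local correlations that become local when one setting is deleted or two outcomes are merged [16,17]. Those constructions are not restricted to homodyne detection.

Here we show that both conjectures fail with one mode per party. Section II summarizes the results, and Sections III and IV set up the tools. Section V treats position and momentum measurements, Section VI treats more settings, and Section VII gives a one-photon example. Section VIII discusses what remains open. Two rigidity lemmas are proved in the appendices.

## II. Summary of results

### 1. Continuous optimal inequalities

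We construct a state with contextual fraction exactly $\lambda(\sqrt2-1)$, for any $0<\lambda<1$. Every optimal inequality for it is linear, with non-zero slope, on a set of outcomes of positive probability (Theorem 1). No finite binning attains its contextual fraction. This extends the step from two to three outcomes in Ref. [12] to a continuum.

Bounding the number of values can even hide the non-locality altogether (Theorem 2). As a consequence, the first conjecture is false for generic states (Corollary 1).

### 2. More settings

For every $n$, some state has contextual fraction close to zero for all choices of $n$ quadratures per party, and above $0.41$ with more quadratures. Three settings can give nearly $3/2$ times the best two-setting value (Theorem 3).

### 3. Certified binning and a one-photon example

With $N$ bins and at most $\bar n$ photons per mode on average, binning loses $O\big(((\bar n+1)/N)^{2/3}\big)$ of the contextual fraction (Proposition 1). The hierarchy of Ref. [12] thus also gives upper bounds.

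Every non-trivial superposition of vacuum and one photon violates CHSH after interference with a sufficiently squeezed vacuum (Theorem 4).

## III. Measurement scenario

Each party holds one mode, with $[\hat q,\hat p]=i$, and chooses among finitely many quadratures. A *context* $C\in\mathcal M$ is a choice of one quadrature per party. The *empirical model* $e=(e_C)$ lists the outcome distributions of all contexts. Let $O$ be the space of joint assignments of outcomes to all settings.

**Definition 1** [13,14]. The non-contextual fraction is
$$NCF(e)=\sup\{\mu(O):\ \mu\ge0,\ \mu|_C\le e_C\ \text{for all }C\}.$$
The contextual fraction is $CF(e)=1-NCF(e)$.

**Definition 2.** A *Bell inequality* is a family of bounded Borel *filters* $\beta_C$ with $\sum_C\beta_C\le0$ on $O$. Its value on $e$ is $\beta(e)=\sum_C\int\beta_C\,de_C$. It is *normalized* if every $\beta_C\le1/|\mathcal M|$, and *$K$-valued* if each filter takes at most $K$ values.

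For a normalized inequality we work with $f_C=1/|\mathcal M|-\beta_C$. These functions satisfy
$$f_C\ge0,\qquad \sum_Cf_C\ge1\ \text{ on }O. \tag{1}$$
Integrating against a feasible $\mu$ gives $f(e):=\sum_C\int f_C\,de_C\ge NCF(e)$, that is, $\beta(e)\le CF(e)$. The inequality is *optimal* for $e$ if equality holds.

By linear programming duality, a finite binning that attains $CF(e)$ yields a finite-valued optimal inequality.

## IV. Quantifying non-locality

We need three properties of the contextual fraction. The first is known [13,14], and continuity for finite outcome sets was proved in Ref. [18].

**Lemma 1.**

(i) $CF$ is convex. It does not increase when settings are deleted or outcomes are processed locally, even at random.

(ii) $|CF(e)-CF(e')|\le\sum_C\|e_C-e'_C\|_{TV}$.

(iii) Suppose the outcomes of each setting are partitioned into regions, and $e^{(j)}$ only gives outcomes in region $j$. Then $CF(\sum_j\lambda_je^{(j)})=\sum_j\lambda_jCF(e^{(j)})$ for any finite mixture.

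*Proof.* For (i), mix, marginalize or process the feasible measures.

For (ii), let $\mu$ be feasible for $e$, and let $r_C\in[0,1]$ be the density of $\min(e_C,e'_C)$ with respect to $e_C$. Then $(\prod_Cr_C)\mu$ is feasible for $e'$. The mass lost is at most $\sum_C\int(1-r_C)\,de_C=\sum_C\|e_C-e_C'\|_{TV}$.

For (iii), a feasible measure only charges assignments whose outcomes all have the same region index. It therefore splits into measures feasible for the $\lambda_je^{(j)}$. The converse is convexity. ∎

By (ii), statement (iii) also holds in the limit where the probability of leaving the assigned region tends to zero: move the stray outcomes into that region.

### A. Error of the binned program

**Proposition 1.** Consider $M$ modes, each with mean photon number at most $\bar n$, and put $\nu=2\bar n+1$. Bin each outcome into $N$ equal intervals of $[-A,A)$ and one overflow bin. Then
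$$0\le CF(e)-CF(e^{\rm bin})\le M|\mathcal M|\left(\frac{A\sqrt\nu}{N}+\frac{\nu}{A^2}\right).$$
For $A=(N\sqrt\nu)^{1/3}$ the bound is $2M|\mathcal M|(\nu/N)^{2/3}$.

*Proof.* Replace each bin index by a uniform point of that bin, and the overflow symbol by a fixed point. The resulting model $e'$ has $CF(e')\le CF(e^{\rm bin})\le CF(e)$.

Every quadrature has second moment at most $\nu$, so an outcome overflows with probability at most $\nu/A^2$. Let $P$ be the density of a context. Writing it as a mixture of squared wave functions, Cauchy–Schwarz gives $\|\partial_jP\|_1\le2\sqrt\nu$.

On an interval of length $h$, a function $u$ with mean $\bar u$ satisfies $\|u-\bar u\|_1\le\frac h2\|u'\|_1$. With $h=2A/N$, processing one coordinate therefore changes $P$ by at most $A\sqrt\nu/N+\nu/A^2$ in total variation. Processing contracts this distance, so the errors of the $M$ coordinates add. Lemma 1(ii) concludes the proof. ∎

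## V. Results for position and momentum

In this section both parties measure $\hat q$ or $\hat p$, and outcomes are expressed in units of $\sqrt\pi$. Alice's outcomes are $z_1$ for $\hat q$ and $z_3$ for $\hat p$. Bob's are $z_2$ and $z_4$. The four contexts are the pairs $(z_i,z_{i+1})$, with indices modulo 4.

### A. Encoded blocks

We use Gottesman–Kitaev–Preskill (GKP) codewords [19] with compactly supported peaks, as in the modular-variable formalism [20]. Write $z=m+y$ with $m\in\mathbb Z$ and $y\in[0,1)$. We call $y$ the *label* of $z$, and $b=m\bmod2$ its *parity*.

Fix a smooth function that is positive on $(0,1)$ and zero elsewhere. For an open interval $I\subset(0,1)$, let $\chi_I$ be its $L^2$-normalized affine copy on $I$, and put $\check\chi_I(t)=\int\chi_I(y)e^{i\pi ty}dy$. Encode a qubit by the position wave functions
$$(V_{I,J}|b\rangle)(z)=\sum_{m\equiv b\ (2)}\check\chi_J(m)\,\chi_I(z-m). \tag{2}$$
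These are Schwartz functions, so they have finite energy.

**Lemma 2.** The map $V_{I,J}$ is an isometry. Measuring $\hat q$ is equivalent to measuring the Pauli operator $Z$, with result $b$, and then drawing $z$ of parity $b$ with density $|\check\chi_J(m)|^2\chi_I(y)^2$. The same holds for $\hat p$ and $X$, with density $|\check\chi_I(z)|^2\chi_J(y)^2$.

*Proof.* The functions $e^{i\pi my}$ with $m\equiv b$ form an orthonormal basis of $L^2(0,1)$. Hence the two codewords are normalized. They have disjoint supports, which proves the claims about $V_{I,J}$ and $\hat q$.

Summing the Fourier series of $\chi_J$ in this basis shows that the momentum wave function of Eq. (2), at $z=m+y$, is
$$2^{-1/2}(-1)^{bm}\chi_J(y)\,\check\chi_I(-z).$$
The two eigenstates of $X$ are thus mapped to $\chi_J(y)\check\chi_I(-z)$, restricted to even and odd $m$ respectively. ∎

The modulus $|\check\chi_I(t)|$ depends on $I$ only through its length $|I|$. It is non-zero when $|t|\,|I|\le1$. Any outcome with the right parity and label therefore has positive density once both intervals are short enough.

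A *block* is a two-qubit state encoded by $V_{I_1,I_3}\otimes V_{I_2,I_4}$, so that $z_i$ has its label in $I_i$. We use two kinds.

**Entangled blocks.** Choose bits $\sigma_1,\dots,\sigma_4$ with odd sum. The $Z,X$ correlation matrix with entries $(-1)^{\sigma_i}/\sqrt2$ is orthogonal, so a real maximally entangled state realizes it. The parities are then uniform, and each condition $b_i\oplus b_{i+1}=\sigma_i$ fails with probability $(2-\sqrt2)/4$. Consequently
$$e=(\sqrt2-1)\,e_{PR}+(2-\sqrt2)\,e_{\rm loc}. \tag{3}$$
In $e_{PR}$ all four conditions hold, as in a Popescu–Rohrlich box. In the local model $e_{\rm loc}$, the parities are uniform over the eight assignments that break exactly one condition. CHSH is optimal for such a block, and $CF=\sqrt2-1$.

**Product blocks.** Each party holds an eigenstate of $Z$ or $X$. This fixes one of its two parities and leaves the other uniform. The product of the four outcome distributions is a local model for the block.

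A party cannot fix both of its parities. We get around this by declaring some labels *active*, where the inequality reads the parity, and the others *passive*, where it does not. A tuple of four outcomes is *admissible* if each party has at most one active outcome.

Admissible tuples determine the others through an identity. Let $F(z)=\sum_iF_i(z_i,z_{i+1})$. Given tuples $z$ and $z'$, let $z^S$ agree with $z$ on $S$ and with $z'$ elsewhere. Checking each $F_i$ separately gives
$$F(z)=\sum_{i=1}^4F\big(z^{\{i,i+1\}}\big)-\sum_{i=1}^4F\big(z^{\{i\}}\big)+F(z'). \tag{4}$$
If all entries of $z'$ are passive, all nine tuples on the right are admissible.

### B. A continuous optimal inequality

Assign to each outcome a *coordinate* on the circle $\mathbb R/\mathbb Z$:
$$x(z)=\begin{cases}y+b/2,& y<1/2\quad\text{(active)},\\ 2y,& y\ge1/2\quad\text{(passive)}.\end{cases}$$
Fix an **irrational** $\gamma\in(0,1/4)$ and put $w=1/8-\gamma/4$. With $\|\cdot\|$ the distance to the nearest integer, define
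$$g(t)=\min\left\{1,\ \frac{\max(\|t+1/8\|-w,\,0)}{\gamma}\right\}.$$

Let $t_i=x(z_{i+1})-x(z_i)$. Since $\sum_it_i=0$ on the circle, the triangle inequality gives $\sum_i\|t_i+1/8\|\ge1/2=4w+\gamma$. Hence
$$\sum_{i=1}^4g(t_i)\ge1, \tag{5}$$
and $f_i=g(t_i)$ satisfies Eq. (1). Bell inequalities built from distances are well known [21,22]. What matters here is the irrational width $\gamma$.

Two strips of pairs of outcomes play a role, both defined modulo 1:

- On the *flat strip* $-\gamma/4-2w<t<-\gamma/4$ we have $g=0$. On its shift by $1/2$ we have $g=1$.
- On the *ramp strip* $-\gamma/4<t<3\gamma/4$ we have $g=1/4+t/\gamma$.

If all four pairs lie in the ramp strip, the representatives $t_i$ sum to an integer in $(-\gamma,3\gamma)$, hence to zero. Equality then holds in Eq. (5).

We now define the state. All label intervals have rational endpoints and lie in $(0,1/2)$ or in $(1/2,1)$.

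- The family $\mathcal E$ consists of the entangled blocks with active labels for which $b_i\oplus b_{i+1}=\sigma_i$ always places the pair $(z_i,z_{i+1})$ in the flat strip. We fix one two-qubit state for each choice of the $\sigma_i$.
- The family $\mathcal P$ consists of the product blocks for which all four pairs always lie in the ramp strip.

Both families are countable. Let $\rho_{\mathcal E}$ and $\rho_{\mathcal P}$ be mixtures that give every block of the respective family a positive weight. Taking the weight of the $j$th block proportional to $2^{-j}/(1+E_j)$, where $E_j$ is its energy, keeps the energy finite.

**Theorem 1.** Let $0<\lambda<1$ and $\rho=\lambda\rho_{\mathcal E}+(1-\lambda)\rho_{\mathcal P}$. Then
$$CF=\lambda(\sqrt2-1),$$
and Eq. (5) is optimal. Moreover, **every** optimal Bell inequality satisfies
$$\beta_i(z_i,z_{i+1})=-t_i/\gamma \tag{6}$$
for almost every pair of active outcomes in the ramp strip. These pairs occur with positive probability. In particular, no optimal filter takes only finitely or countably many values, and no finite binning attains $CF$.

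*Proof.* **The value.** The functions $f_i=g(t_i)$ have value $2-\sqrt2$ on each block of $\mathcal E$, and value 1 on each block of $\mathcal P$. Thus $NCF\le\lambda(2-\sqrt2)+1-\lambda$. Equation (3) supplies a local part of exactly this weight.

**Constraints on an optimal inequality.** Let $f$ be optimal. Its value is at least $2-\sqrt2$ on each entangled block, by Eq. (3), and at least 1 on each product block. All weights are positive, so all these bounds are equalities. Hence $f(e_{PR})=0$ for every block of $\mathcal E$, and $\sum_if_i=1$ almost surely for every block of $\mathcal P$.

Take an active pair $(z_i,z_{i+1})$ in the flat strip, with non-zero labels. Complete it to four active outcomes by giving the other three quantities $t_j+1/8$ the values $-(t_i+1/8)$, $0$ and $1/2$. Perturb the two new outcomes if needed so that their labels are non-zero.

Three pairs now lie in the flat strip, and one lies in its shift. Set $\sigma_j=b_j\oplus b_{j+1}$ on the first three, and take the opposite value on the last. Short intervals around the labels then define a block of $\mathcal E$ whose part $e_{PR}$ has positive density near the chosen pair. Therefore:

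(a) $f_i=0$ for almost every active pair in the flat strip.

Next take an admissible tuple with four pairs in the ramp strip and labels different from $0$ and $1/2$. Each party can fix the parity of its active outcome, if it has one, and the remaining parities do not affect the coordinates. Short intervals thus give a block of $\mathcal P$ with positive density near the tuple. Therefore:

(b) $\sum_if_i=1$ for almost every admissible tuple with four pairs in the ramp strip.

Each context contains one outcome per party, so these blocks also give positive probability to active pairs in the ramp strip.

**Passing to active outcomes.** For each $i$, fix an even integer and an odd integer. The active outcomes with these two integer parts are in piecewise affine bijection with the circle, through $x$. So are the passive outcomes in $[1/2,1)$.

Given four coordinates, let $z$ and $z'$ be the corresponding active and passive tuples. By (b) and Eq. (4), $\sum_if_i(z_i,z_{i+1})=4-4+1=1$ for almost all coordinates with four pairs in the ramp strip.

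As functions of the coordinates of active outcomes, the $f_i$ now satisfy the hypotheses of Lemma 3 in Appendix A. That lemma gives $f_i=1/4+t_i/\gamma$ almost everywhere on the ramp strip. The integer parts were arbitrary, which proves Eq. (6). ∎

Any positive weights with finite mean energy will do. The state can therefore be taken arbitrarily close to a single entangled block, which is a compact-peak version of the GKP example of Ref. [12].

### C. Non-locality hidden from $K$-valued inequalities

Theorem 1 concerns the amount of non-locality that a finite-valued inequality certifies. A bound on the number of values can also prevent its detection.

**Theorem 2.** For every $K$ there is a two-mode state of finite energy whose position and momentum statistics are non-local, but satisfy every $K$-valued Bell inequality. In particular, they become local under every measurable binning into at most $\sqrt K$ bins per quadrature.

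The proof perturbs a point inside a facet of a local polytope, a geometric idea also used in Refs. [16,17]. We need a facet with many distinct values, and a homodyne realization in which the fine details of the outcomes are useless.

*Proof.* Put $k=K^4+1$ and $d=2k+1$. On $\mathbb Z_d$, consider Gomory's mixed-integer function [23]:
$$\varphi(t)=t/k\quad(0\le t\le k),\qquad \varphi(-t)=t/(k+1)\quad(0\le t\le k+1).$$
For $x\in\mathbb Z_d^4$, put $t_i=x_{i+1}-x_i$ for $i\le3$ and $t_4=x_1-x_4+k$, and define
$$G(x)=\sum_i\varphi(t_i)-1.$$
Representatives $t_i\in[-k-1,k]$ sum to at least $k$ or to at most $-k-1$. Hence $G\ge0$. It vanishes on the sets
$$\mathcal T_+=\{t_i\ge0,\ \textstyle\sum_i t_i=k\},\qquad \mathcal T_-=\{t_i\le0,\ \textstyle\sum_i t_i=-k-1\}.$$
The choices $t=(j,-j,k,0)$ with $0\le j\le k$ show that $G$ takes more than $K^4$ values.

**The state.** Divide $(0,1)$ into $d+1$ intervals of equal length. The *symbol* of an outcome consists of its interval and its parity. One interval is active, with coordinate $kb$. The other $d$ are passive, with coordinates $0,\dots,d-1$.

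Let $\rho_{\rm ent}$ be the entangled block with active labels and $\sigma=(0,0,0,1)$. When a parity condition fails, $\varphi(t_i)\le1$. When it holds, $\varphi(t_i)=0$ for $i\le3$, and $\varphi(t_4)\le1/(k+1)$. Thus
$$G(e_{\rm ent})\le2-\sqrt2+\frac1{k+1}-1<0.$$

Let $\rho_{\rm sep}$ be the uniform mixture of the product blocks on these intervals whose coordinates always lie in $\mathcal T_+\cup\mathcal T_-$. Its local model charges every admissible tuple of symbols with such coordinates. Since $G(e_{\rm sep})=0$, the state $\lambda\rho_{\rm ent}+(1-\lambda)\rho_{\rm sep}$ is non-local for every $0<\lambda<1$.

**Reduction to symbols.** All intervals have the same length. By Lemma 2, the distribution of an outcome given its symbol is the same in all blocks. Each outcome is therefore a function of its symbol and of an independent random seed. Fixing the four seeds turns a $K$-valued inequality for outcomes into a $K$-valued inequality for symbols. It suffices to satisfy the latter.

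**Choice of $\lambda$.** Write inequalities as $F=-\sum_i\beta_i\ge0$. There are finitely many ways to partition the symbol pairs of each context into at most $K$ classes. For each way, the inequalities whose filters are constant on the classes form a finitely generated cone. We only need to satisfy the finitely many generators.

A generator with $F(e_{\rm sep})>0$ is satisfied for all small $\lambda$.

Suppose instead that $F(e_{\rm sep})=0$. Then $F$ vanishes on all admissible tuples with coordinates in $\mathcal T_\pm$. By Eq. (4), it vanishes on all tuples with such coordinates.

For each setting choose one symbol per coordinate, using the active symbols for $0$ and $k$. On these symbols, Lemma 4 in Appendix B gives $F=\kappa G$ for some constant $\kappa$. But $F$ takes at most $K^4$ values, so $\kappa=0$. Hence $F$ vanishes on all tuples of active symbols.

The parity statistics of $\rho_{\rm ent}$ are an affine combination of local ones, since enough white noise makes them local. It follows that $F(e_{\rm ent})=0$, and this generator is satisfied for every $\lambda$. Any sufficiently small $\lambda>0$ therefore works.

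Finally, an inequality for $N$ bins is $N^2$-valued. ∎

### D. Generic states

The next argument follows the one used to show that infinite-dimensional states are generically entangled [24].

**Corollary 1.** In the trace-norm topology, there is a dense $G_\delta$ set of two-mode density operators whose position and momentum statistics are non-local and have no finite-valued optimal Bell inequality.

*Proof.* Let $CF_K(\rho)\le CF(\rho)$ be the supremum of $\beta(e)$ over normalized $K$-valued inequalities. It is non-negative and convex. It is also continuous, since replacing $f_C$ by $\min(f_C,1)$ allows us to assume $0\le f_C\le1$. The set $U_K=\{\rho:CF(\rho)>CF_K(\rho)\}$ is therefore open.

Let $\rho_K$ be the state of Theorem 2, and let $D_L$ displace both quadratures of both modes by $L$. For any $\rho$ and $0<\varepsilon<1$, put
$$\rho'=(1-\varepsilon)\rho+\varepsilon D_L\rho_KD_L^\dagger.$$
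Convexity gives $CF_K(\rho')\le(1-\varepsilon)CF(\rho)$. As $L\to\infty$, Lemma 1 gives
$$CF(\rho')\to(1-\varepsilon)CF(\rho)+\varepsilon CF(\rho_K).$$
Thus $\rho'\in U_K$ for large $L$, and $U_K$ is dense. By Baire's theorem, so is $\bigcap_KU_K$. ∎

## VI. Results for more settings

Let $CF^{(n)}(\rho)$ be the supremum of the contextual fraction over all choices of $n$ quadratures per party. Fix an entangled block $\rho_0$ and put $c=CF^{(2)}(\rho_0)\ge\sqrt2-1$.

**Theorem 3.** For every $n_0\ge2$ and $\varepsilon>0$ there is a two-mode state $\rho$ of finite energy with
$$CF^{(n_0)}(\rho)\ge c-\varepsilon,\qquad CF^{(2)}(\rho)\le\frac{2c}{n_0}+\varepsilon,\qquad CF^{(n)}(\rho)\le\frac n{n_0}+\varepsilon\quad(n\le n_0).$$

The case $n_0=3$ disproves the second conjecture. Large $n_0$ shows that no fixed number of settings captures a fixed proportion of the available non-locality.

*Proof.* Local Gaussian unitaries permute the quadratures up to scale and shift, so they preserve $CF^{(n)}$. After applying one, we may assume that measuring $\hat q$ and $\hat p$ on $\rho_0$ gives $CF\ge c-\varepsilon/2$.

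Let $\omega(\theta)$ be the largest trace distance between $\rho_0$ and its image under local phase rotations by angles at most $\theta$. Strong continuity gives $\omega(\theta)\to0$ as $\theta\to0$.

For $j=1,\dots,n_0$, obtain $\rho_j$ from $\rho_0$ by applying to both modes the Gaussian unitary
$$\hat q\mapsto\hat q,\qquad \hat p\mapsto\hat p-jR\hat q+jL.$$
Let $\rho$ be the uniform mixture of the $\rho_j$. Measuring $\hat p+t\hat q$ on $\rho_j$ amounts to measuring $\hat p+(t-jR)\hat q+jL$ on $\rho_0$.

**Upper bounds.** Every quadrature is a multiple of $\hat q$ or of some $\hat p+t\hat q$. A given $t$ satisfies $|t-jR|<R/2$ for at most one $j$. Hence, for all but at most $n$ indices $j$, each of Alice's $n$ settings acts on $\rho_0$ as a quadrature within angle $2/R$ of $\hat q$.

If all her settings were exactly $\hat q$, the model would be local. By Lemma 1(ii), these indices have contextual fraction at most $n^2\omega(2/R)$. Convexity gives
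$$CF^{(n)}(\rho)\le\frac n{n_0}CF^{(n)}(\rho_0)+n^2\omega(2/R),$$
uniformly in $L$. Both upper bounds follow for large $R$.

**Lower bound.** Let both parties use the $n_0$ settings $\hat p+jR\hat q$. On $\rho_j$, setting $j$ acts as $\hat p$, and any other setting acts as a quadrature within angle $1/R$ of $\hat q$. Keeping two settings per party shows that $\rho_j$ has contextual fraction at least $c-\varepsilon/2-4\omega(1/R)$.

Fix $R$ large. As $L\to\infty$, all outcomes of $\rho_j$ lie within $L/2$ of $jL$ with probability tending to one. Lemma 1(iii) then gives the lower bound for large $L$. ∎

## VII. Results for one photon

On the real line, the triangle inequality behind Eq. (5) also yields a simple pure-state example. The photon-subtraction schemes of Refs. [5,6] use at least two subtractions. García-Patrón *et al.*, who considered undisplaced states, reported finding no violation with a single one [6].

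**Theorem 4.** Let $\psi$ be a single-mode Schwartz state. Suppose that the density $P$ of some quadrature satisfies $P(u_0)>0$ and $(\ln P)''(u_0)>0$ at some point $u_0$. Mix $\psi$ with a suitably squeezed vacuum on a balanced beam splitter. The two outputs then violate CHSH under homodyne detection with threshold binning. This applies to $c_0|0\rangle+c_1|1\rangle$ whenever $c_0c_1\ne0$.

*Proof.* Let $\hat u$ be that quadrature and $\hat v$ its conjugate. Displacing $\psi$ only shifts the output thresholds. We may thus assume that $u_0=0$ and that the phase of $\psi(u)$ is stationary there.

With $W$ the Wigner function of $\psi$, the function
$$\Phi(t)=\langle|\hat u+t\hat v|\rangle=\iint|u|\,W(u-tv,v)\,du\,dv$$
is smooth. Moyal's formula for the conditional second moment [25] reads
$$\int v^2W(u,v)\,dv=P\,[(\arg\psi)']^2-\tfrac14P\,(\ln P)''.$$
It gives
$$\Phi''(0)=2\int v^2W(0,v)\,dv=-\tfrac12P(0)(\ln P)''(0)<0.$$
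We can therefore fix a small $t\ne0$ such that
$$\Delta:=3\Phi(0)-2\Phi(t)-\Phi(-2t)=-3\Phi''(0)t^2+O(t^3)>0.$$

Each party measures $3\hat u/\sqrt2$ or $(2t\hat v-\hat u)/\sqrt2$ on its output mode. Call the results $a_0,a_1$ for Alice and $b_0,b_1$ for Bob. In terms of the input modes,
$$a_0+b_0=3\hat u,\qquad a_1+b_1=2t\hat v-\hat u,$$
$$a_0+b_1=\hat u+t\hat v+\hat Y,\qquad a_1+b_0=\hat u+t\hat v-\hat Y,$$
where $\hat Y=2\hat u'-t\hat v'$ is a quadrature of the second input. Squeeze that input so that $2\langle|\hat Y|\rangle<\Delta$. Then
$$\langle|a_0+b_0|\rangle>\langle|a_0+b_1|\rangle+\langle|a_1+b_0|\rangle+\langle|a_1+b_1|\rangle .$$

Now $|a+b|$ is the length of the set of thresholds $s$ at which the bits $A=[a>s]$ and $B=[-b>s]$ differ. By Fubini's theorem, some $s$ gives
$$\Pr(A_0\ne B_0)>\Pr(A_0\ne B_1)+\Pr(A_1\ne B_0)+\Pr(A_1\ne B_1).$$
This is a violation of CHSH.

For $c_0|0\rangle+c_1|1\rangle$, the wave function is proportional to $(u-\zeta)e^{-u^2/2}$ with $\zeta\ne0$. Rotating the quadrature rotates $\zeta$ in the complex plane, so we can arrange $0<\operatorname{Im}\zeta<1$. At $u_0=\operatorname{Re}\zeta$ we get $(\ln P)''=2/(\operatorname{Im}\zeta)^2-2>0$. ∎

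Subtracting one photon from a displaced squeezed state gives such a superposition, up to a Gaussian unitary. That unitary can be absorbed into the second input, the homodyne settings and the thresholds. The two-mode state has stellar rank one [26]. This is minimal, because Gaussian states have a non-negative Wigner function and hence local homodyne statistics.

## VIII. Discussion and outlook

The discrete structure observed in Ref. [12] is not a general property of homodyne detection. Optimal inequalities can be forced to take a continuum of values, and there is no universal bound on the number of bins or settings needed. Proposition 1 shows what remains true: at bounded energy, binning approximates the contextual fraction uniformly.

The states in Theorems 1–3 are engineered mixtures, and we do not propose them for experiments. Their entanglement is carried by two qubits and shared randomness. They therefore disprove the discreteness of optimal inequalities, but do not exclude simulation by finite-dimensional entanglement. We have not estimated the admissible $\lambda$ in Theorem 2, nor the loss tolerance in Theorem 4.

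It remains open whether the two conjectures hold for pure states, or for states with a bounded number of photons. It would also be useful to know whether the exponent $2/3$ in Proposition 1 is optimal for equal-width bins.

## Appendix A: Rigidity on the circle

Deducing the form of an inequality from its equality cases is a standard method in the theory of Gomory and Johnson [23]. Here the filters depend on two variables and are not assumed to be translation invariant.

**Lemma 3.** Let $\gamma\in(0,1/4)$ be irrational. Let $h_1,\dots,h_4\ge0$ be bounded Borel functions on $\mathbb R^2$, of period 1 in each argument. Suppose that:

1. $\sum_ih_i(x_i,x_{i+1})\ge1$ for all $x\in\mathbb R^4$;
2. equality holds for almost every $x$ with four pairs in the ramp strip;
3. each $h_i$ vanishes almost everywhere on the flat strip.

Then $h_i(u,v)=1/4+(v-u)/\gamma$ almost everywhere on $\Sigma=\{-\gamma/4<v-u<3\gamma/4\}$.

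*Proof.* **Potentials.** The set $\Omega=\{x:(x_i,x_{i+1})\in\Sigma\text{ for all }i\}$ is open and convex. It projects onto $\Sigma$ in each context, since the other three differences can be taken equal to $-(v-u)/3$.

Differentiate the equality in hypothesis 2, as an identity of distributions on $\Omega$, with respect to $x_i$ and $x_{i+1}$. This gives $\partial_u\partial_vh_i=0$ on $\Sigma$. Hence $h_i=A_i(u)+B_i(v)$ there, with locally bounded $A_i$ and $B_i$.

Differentiating with respect to $x_i$ alone shows that $A_i+B_{i-1}$ is constant. After redistributing constants, $h_i$ agrees almost everywhere on $\Sigma$ with
$$H_i(u,v)=\alpha_{i+1}(v)-\alpha_i(u)+\tfrac14,$$
where $\alpha_5=\alpha_1$. Note that $\sum_iH_i(x_i,x_{i+1})=1$ on all of $\mathbb R^4$.

Periodicity of $h_i$ gives $\alpha_{i+1}(v+1)-\alpha_{i+1}(v)=\alpha_i(u+1)-\alpha_i(u)$ almost everywhere on $\Sigma$. Thus there is one constant $s$ such that, for all $i$ and almost all $u$,
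$$\alpha_i(u+1)=\alpha_i(u)+s. \tag{A1}$$

**The common boundary of the strips.** For $v-u$ slightly above $-\gamma/4$, we have $H_i=h_i\ge0$ almost everywhere.

For $v-u$ slightly below $-\gamma/4$, the pair lies in the flat strip. It can be completed, on an open set of the two remaining coordinates, so that the other three pairs lie in $\Sigma$. Hypotheses 1 and 3 and Fubini's theorem give $\sum_{j\ne i}H_j\ge1$. Hence $H_i\le0$ almost everywhere there.

Translations are continuous in $L^1_{\rm loc}$. Approaching the boundary from both sides therefore gives, for almost every $u$,
$$\alpha_{i+1}(u-\gamma/4)=\alpha_i(u)-\tfrac14. \tag{A2}$$

**Irrationality.** Four applications of Eq. (A2) give $\alpha_i(u+\gamma)=\alpha_i(u)+1$. By Eq. (A1), the function $\alpha_i(u)-su$ has period 1, and a shift by $\gamma$ increases it by $1-s\gamma$. Integrating over a period yields $s=1/\gamma$.

This function is thus invariant under an irrational rotation, so all its non-constant Fourier coefficients vanish. Hence $\alpha_i(u)=u/\gamma+c_i$ almost everywhere. Equation (A2) makes the constants $c_i$ equal, which proves the lemma. ∎

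## Appendix B: Rigidity on $\mathbb Z_d$

**Lemma 4.** Let $k\ge2$ and $d=2k+1$. If $F(x)=\sum_iF_i(x_i,x_{i+1})$ on $\mathbb Z_d^4$ vanishes on $\mathcal T_+\cup\mathcal T_-$, then $F$ is a multiple of $G$.

*Proof.* Lift the coordinates to integers. Regard $F_4$ as a function of $(x_4,x_5)$, where $x_5\equiv x_1+k$. Each $F_i$ then has period $d$ in each argument, and
$$\mathcal T_+:\ x_1\le\dots\le x_5=x_1+k,\qquad \mathcal T_-:\ x_1\ge\dots\ge x_5=x_1-k-1.$$

On $\mathcal T_+$, extend the indices by $x_{j+4}=x_j+k$. For $1\le v-u\le k-1$, set $x_{i-1}=u$ and $x_{i+2}=v+1$. All four choices $x_i\in\{u,u+1\}$, $x_{i+1}\in\{v,v+1\}$ lie in $\mathcal T_+$. So the mixed second difference of $F_i$ vanishes, and $F_i$ is a sum of a function of $u$ and a function of $v$ on $0\le v-u\le k$.

Varying one coordinate at a time within $\mathcal T_+$ shows that consecutive one-variable functions cancel up to constants. We obtain
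$$F_i(u,v)=\alpha_{i+1}(v)-\alpha_i(u)\quad(0\le v-u\le k),\qquad \alpha_5(u+k)=\alpha_1(u).$$
The same argument on $\mathcal T_-$ gives
$$F_i(u,v)=\zeta_{i+1}(v)-\zeta_i(u)\quad(-k-1\le v-u\le0),\qquad \zeta_5(u-k-1)=\zeta_1(u).$$

Periodicity yields constants $s$ and $r$ with $\alpha_i(u+d)=\alpha_i(u)+s$ and $\zeta_i(u+d)=\zeta_i(u)+r$. The potentials $\zeta_i$ are unique up to a common constant, so $r$ depends linearly on the family $(F_i)$.

Comparing the two formulas at $v=u$ shows that $\theta=\alpha_i-\zeta_i$ does not depend on $i$. Consequently
$$\theta(u+k)=\theta(u)-r,\qquad \theta(u+d)=\theta(u)+s-r.$$

Suppose $r=0$. Then $\theta$ has period $k$, which forces $s=0$. Since $k$ and $d$ are coprime, $\theta$ is constant. The two strips cover a full period of $v-u$, and the $\zeta_i$ are periodic. Hence $F_i(u,v)=\zeta_{i+1}(v)-\zeta_i(u)$ everywhere, and the sum telescopes to $F=0$.

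The functions $F$ satisfying the hypothesis therefore form a space of dimension at most one. It contains $G\ne0$. ∎
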